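\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\O{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\B{{\mathbb B}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\m{{\mathfrak m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Endomorphisms of non-uniruled surfaces]{Endomorphisms of non-uniruled surfaces in positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to finite covers, the non-bijective endomorphisms of non-uniruled normal projective surfaces in characteristic $p>0$, with no separability assumption. For $p>2$ we also classify all polarized endomorphisms of these surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, a non-uniruled normal projective surface with an endomorphism of degree greater than one is a finite quotient of an abelian surface, or of the product of a curve with an elliptic curve (\cite{Fuj02} \cite{Nak20}; see \cite{Fak03} \cite{NZ10} for polarized endomorphisms). In characteristic $p$, results of this kind are known for separable endomorphisms (\cite{Nak10} \cite{CMZ20} \cite{Rai26}). They depend on the ramification formula, which does not apply to an inseparable map. The problem is to find the classification when inseparable maps are allowed. We solve it for all endomorphisms which are not bijective.

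\begin{thm}\label{main}
Let $X$ be a normal projective non-uniruled surface over an algebraically closed field $k$ of characteristic $p>0$. Let $f:X\to X$ be a surjective endomorphism which is not bijective. Then there exist a finite surjective morphism $\pi:W\to X$ and an endomorphism $h$ of $W$, with $\pi\circ h=f\circ\pi$, such that either

(1) $W$ is an abelian surface; or

(2) $W=C\times E$, where $C$ is a smooth curve of genus at least two and $E$ is an elliptic curve, and
$$h(c,e)=(\psi(c),\,g(e)+u(c))$$
for a bijective endomorphism $\psi$ of $C$, an isogeny $g$ of $E$ and a morphism $u:C\to E$.
\end{thm}

Bijective endomorphisms are plentiful, since every surface over a finite field has its Frobenius. Call $f$ \emph{$q$-polarized} if $f^*H\equiv qH$ for an ample divisor $H$ and an integer $q>1$. Among polarized endomorphisms, Frobenius is the only further example.

\begin{thm}\label{main2}
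Let $X$ be as above, assume $p>2$, and let $f$ be a bijective $q$-polarized endomorphism of $X$. Then there exist a finite surjective morphism $\pi:W\to X$ and an endomorphism $h$ of $W$, with $\pi\circ h=f\circ\pi$, such that either

(1) $W$ is an abelian surface; or

(2) $\pi$ is purely inseparable, $W=W_0\times_{\mathbb F_q}k$ for a normal projective surface $W_0$ over $\mathbb F_q$, and $h$ is the $q$-Frobenius endomorphism.
\end{thm}

In contrast with the separable case, the surface in Theorem \ref{main} may be of general type. Let $A$ be an abelian surface, and let $X\to A$ be given by the $p$-th root of a general section of the $p$-th power of a very ample line bundle. Multiplication by $p$ factors as $A\to X\to A$. For a prime $\ell\neq p$, the composition $X\to A\xrightarrow{[\ell]}A\to X$ is not bijective. The same construction, applied to the endomorphisms of $\mathbb P^2$, shows why we assume non-uniruledness and not merely $\kappa(X)\geq0$.

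We do not prove Theorem \ref{main2} for $p=2$. The assumption $p>2$ enters only through Proposition \ref{axis}.

\medskip

\textbf{Strategy of the proof:}
We consider at once all normal surfaces related to $X$ by finite purely inseparable morphisms. Up to Frobenius twists they are the vertices of a tree $\T$, and $f$ induces an isometric embedding $f^\sharp:\T\to\T$. The surface at $f^\sharp v$ maps separably onto the surface at $v$, so the ramification formula applies to this pair.

Suppose that $f$ is not bijective. Then the canonical divisors, suitably normalized, tend to zero along any infinite backward orbit of $f^\sharp$. Such an orbit need not exist. The obstruction is a foliation which does not descend along a separable cover, and its tangency with a Galois conjugate gives the same estimate (Lemma \ref{descent} and Proposition \ref{sequence}). If a canonical divisor is numerically trivial, we find an abelian cover (Proposition \ref{abelian}). If not, a very small canonical divisor produces an elliptic pencil of very small degree. The Hodge index theorem shows that $f$ preserves this pencil, and we then trivialize it (Propositions \ref{small} and \ref{elliptic}).

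If $f$ is bijective and polarized, then a fixed vertex of $f^\sharp$ gives a model over a finite field. Otherwise $f^\sharp$ has an axis, along which all canonical divisors are numerically trivial, and again we find an abelian cover.

\medskip

The two theorems together describe all polarized endomorphisms.

\begin{cor}\label{polarized}
Assume $p>2$. Every $q$-polarized endomorphism of a normal projective non-uniruled surface lifts, along a finite surjective morphism, to one of the following:

(1) an endomorphism of an abelian surface;

(2) an endomorphism of $C\times E$ as in Theorem \ref{main} (2), where $C$ is defined over $\mathbb F_q$ and $\psi$ is its $q$-Frobenius;

(3) the $q$-Frobenius of a surface defined over $\mathbb F_q$.
\end{cor}

Sec. \ref{pre} contains the known results that we use. The tree is constructed in Sec. \ref{sec-tree}. Sec. \ref{sec-trivial} treats numerically trivial canonical divisors, and Sec. \ref{sec-elliptic} treats elliptic pencils. The proofs are completed in Sec. \ref{sec-proof}.

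\medskip

\textbf{Notation and Conventions:}
Varieties and morphisms are over $k$, unless stated otherwise. Endomorphisms are surjective, hence finite. A surface is \emph{uniruled} if it is rationally dominated by a ruled surface, possibly inseparably. Any surface which dominates a non-uniruled surface is non-uniruled, and so is any Frobenius twist of it. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. We write $\equiv$ for numerical equivalence.

\section{Preliminaries}\label{pre}

\subsection{Divisors on normal surfaces}\label{divisors}
For a normal projective surface $X$, let $N(X)$ be the real vector space of Weil divisors modulo numerical equivalence, with Mumford's intersection pairing (\cite{Mum61} \cite{Sak84}). Write $\alpha\geq0$ if $\alpha$ lies in the closed cone generated by effective divisors.

Let $H$ be ample. Then $\alpha\cdot H>0$ for every nonzero $\alpha\geq0$, and the set $\{\alpha\geq0,\ \alpha\cdot H=1\}$ is compact. Indeed, on a resolution $\rho$ there is an ample $\Q$-divisor $\rho^*H-F$ with $F$ exceptional, and $\rho^*\alpha$ is a pseudo-effective class of degree $\alpha\cdot H$ with respect to it.

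If $f$ is an endomorphism of $X$, then $f^*$ multiplies the pairing by $\deg f$. So it is an automorphism of $N(X)$, with inverse $f_*/\deg f$. Both $f^*$ and its inverse preserve the relation $\geq$.

\subsection{Classification of surfaces}

\begin{thm}[\cite{Mum69} \cite{BM77} \cite{BM76}; see also \cite{Ba01}]\label{surfaces}
Let $S$ be a minimal smooth projective non-uniruled surface.

(1) We have $\kappa(S)\geq0$, and $K_S$ is nef. If $K_S^2=0$ and $K_S\not\equiv0$, then $K_S$ is numerically proportional to a fiber of an elliptic fibration.

(2) If $K_S\equiv0$, then $\rho(S)\leq22$, and $S$ is a K3 surface, an Enriques surface, or an \'etale quotient of an abelian surface. In the first two cases $\pi_1(S)$ is finite. If $p>2$ and $S$ is simply connected, then $S$ is a K3 surface.

(3) If $K_S\equiv0$, then every nonzero nef effective divisor $\Phi$ with $\Phi^2=0$ is numerically proportional to a fiber of an elliptic fibration.
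\end{thm}

We also need Artin's theorem that the local \'etale fundamental group of a rational double point is finite in every characteristic (\cite{Art77}).

\subsection{Foliations}
Let $Y\to Y'$ be a finite purely inseparable morphism of degree $p$ between normal surfaces. The derivations which kill $\O_{Y'}$ form a saturated $p$-closed subsheaf $\F\subset T_Y$ of rank one. We call it the \emph{foliation with quotient $Y'$}, and every such subsheaf arises in this way. With $K_\F=-c_1(\F)$ we have (\cite{RS76} \cite{Ek87})
\begin{equation}\label{ekedahl}
K_{Y'}|_Y\sim K_Y+(p-1)K_\F .
\end{equation}

\subsection{Frobenius endomorphisms}
The following is a standard application of Lang's theorem.

\begin{lem}\label{lang}
Let $h$ be a $q$-polarized endomorphism of a normal projective variety $Y$, where $q$ is a power of $p$. If $h^*k(Y)=k(Y)^q$, then $Y$ has a model over $\mathbb F_q$ whose $q$-Frobenius is $h$.
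\end{lem}
\begin{proof}
The morphism $h$ is the relative Frobenius $Y\to Y^{(q)}$ followed by an isomorphism. So there is an automorphism $\tau$ of the scheme $Y$, acting on $k$ by $a\mapsto a^q$, such that $\tau\circ h$ is the absolute $q$-Frobenius. Then $\tau^*H\equiv H$. On the points of $\mathrm{Pic}^0(Y)_{\mathrm{red}}$, the map $\tau^*$ is the relative Frobenius followed by an isomorphism. Hence $\tau^*-1$ is surjective.

After taking a multiple of $H$ and twisting it, we may therefore assume $\tau^*\O(H)\cong\O(H)$. Then $\tau$ induces a $q$-linear graded automorphism of the section ring $R$ of $H$, and $R=R^\tau\otimes_{\mathbb F_q}k$. The required model is $\mathrm{Proj}\,R^\tau$, because $h^*x=x^q$ for every $\tau$-invariant function $x$.
\end{proof}

\section{The tree of purely inseparable models}\label{sec-tree}

From now on $X$ is a normal projective non-uniruled surface with an ample divisor $H$, and $f$ is an endomorphism of $X$ of separable degree $s$. Thus $f$ is bijective if and only if $s=1$.

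\subsection{Models}
Let $L$ be the perfect closure of $k(X)$. A \emph{model} is a subfield $M\subset L$, finitely generated over $k$, whose perfect closure is $L$. It contains $k(X)^{p^r}$ for large $r$. Let $X_M$ be the normalization of the Frobenius twist $X^{(p^r)}$ in $M$. An inclusion $M'\subset M$ gives a finite purely inseparable morphism $X_M\to X_{M'}$.

By pulling back along these morphisms, we identify the Weil $\Q$-divisors on all the $X_M$, and all the spaces $N(X_M)$ with $N(X)$. The intersection pairing on $X_M$ becomes
$$(\alpha\cdot\beta)_M=d(M)\,\alpha\cdot\beta,$$
where $d(k(X))=1$ and $d(M)=[M:M']\,d(M')$. Let $K_M$ denote the canonical divisor of $X_M$. Then $K_{M^p}\sim pK_M$ and $d(M^p)=d(M)/p^2$. Since $X_M$ is not uniruled, Theorem \ref{surfaces} gives
$$K_M\geq0\quad\text{for every model }M.$$

Let $\T$ be the graph whose vertices are the classes $[M]=\{M^{p^r}\mid r\in\Z\}$, in which $[M]$ and $[M']$ are joined when $M'\subset M$ has index $p$. This relation is symmetric, because $M^p\subset M'$ then also has index $p$. The construction is analogous to that of the tree of lattices in \cite{Ser80}.

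A path in $\T$ lifts to a chain $M_0\supset M_1\supset\cdots$ with steps of index $p$. It has no backtracking if and only if $M_{i+1}\neq M_{i-1}^p$ for all $i$, and then we call the chain \emph{reduced}. For a chain put $X_i=X_{M_i}$ and $K_i=K_{M_i}$. Let $\F_i$ and $\G_i$ be the foliations on $X_i$ whose quotients have function fields $M_{i+1}$ and $M_{i-1}^p$ respectively.

\begin{lem}
The graph $\T$ is a tree.
\end{lem}
\begin{proof}
It is clearly connected. Let $M_0\supset\cdots\supset M_m$ be a reduced chain with $m>0$. The map $\Omega_{M_{i+1}}\otimes M_i\to\Omega_{M_i}$ has rank one. Its image is the annihilator of $\F_i$, and its kernel is spanned by the annihilator of $\G_{i+1}$. Since $\F_i\neq\G_i$, the composition $\Omega_{M_m}\otimes M_0\to\Omega_{M_0}$ has rank one.

It follows that $M_m\not\subset M_0^p$, so $M_m$ is the largest member of its class contained in $M_0$. It also follows that $\Omega_{M_0/M_m}$ has rank one. Hence $M_0=M_m(z)$ for some $z$, and $M_i=M_m(z^{p^i})$. Thus a path without backtracking is determined by its ends.
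\end{proof}

Canonical divisors are compared along successive quotients by foliations in \cite[Proposition 4.3]{Ek87} and \cite[Sec. 4]{Zha19}, where the purpose is to treat inseparable Albanese maps. We need the following form of that computation.

\begin{lem}\label{convex}
At an interior index $i$ of a reduced chain, let $T_i$ be the effective divisor along which $\F_i\oplus\G_i\to T_{X_i}$ degenerates. Then
$$(pK_{i-1}-K_i)-(pK_i-K_{i+1})\equiv(p-1)T_i\geq0 .$$
\end{lem}
\begin{proof}
By \eqref{ekedahl} we have $K_{i+1}-K_i\equiv(p-1)K_{\F_i}$ and $pK_{i-1}-K_i\equiv(p-1)K_{\G_i}$. Add these, and use $K_{\F_i}+K_{\G_i}\sim K_i+T_i$.
\end{proof}

\subsection{The action of an endomorphism}
The map $f^*$ extends uniquely to $L$, and $[L:f^*L]=s$. For a model $M$, let $f^\sharp M$ be the separable closure of $f^*M$ in $L$. It is a model, and $f$ induces a finite separable morphism
$$f_M:X_{f^\sharp M}\to X_M$$
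of degree $s$, whose pullback on $N(X)$ is $f^*$. If $R_M$ is its ramification divisor, then
\begin{equation}\label{ram}
K_{f^\sharp M}\equiv f^*K_M+R_M,\qquad d(f^\sharp M)=\frac{s\,d(M)}{\deg f}.
\end{equation}
The operation $f^\sharp$ preserves inclusions and indices, and commutes with $M\mapsto M^p$. It is injective, since $f^\sharp M\cap f^*L=f^*M$. So it defines an isometric embedding of $\T$ into itself. Moreover $(f^n)^\sharp=(f^\sharp)^n$.

\begin{lem}\label{ray}
Assume that $f^\sharp$ neither fixes a vertex nor interchanges two adjacent vertices. Then there exist $m\geq1$ and a path $(w_i)$ without backtracking, with $f^\sharp w_i=w_{i+m}$, such that either

(a) $i$ runs over $\Z$; or

(b) $i$ runs over $\Z_{\geq0}$, and $w_{m-1}\notin f^\sharp\T$.
\end{lem}
\begin{proof}
Choose $w_0$ such that the distance $m$ from $w_0$ to $f^\sharp w_0$ is minimal. Let $w_0,\dots,w_m$ be the path between them, and put $w_{i+m}=f^\sharp w_i$. Suppose $w_{m+1}=w_{m-1}$. If $m\geq2$, then $w_1$ is moved by $m-2$; and if $m=1$, then $w_0$ and $w_1$ are interchanged. Both are excluded, so there is no backtracking. If $w_{m-1}=f^\sharp w_{-1}$ for a vertex $w_{-1}$, then we can prolong the path by $w_{-1}$. We repeat this as long as possible, and renumber if it stops.
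\end{proof}

\begin{lem}\label{descent}
Let $M$ be a model, let $M'\subset f^\sharp M$ be a model of index $p$, and let $\G$ be the corresponding foliation on $X_{f^\sharp M}$. Then
$$(p-1)K_\G\geq-f^*K_M.$$
If $[M']\notin f^\sharp\T$, then $2K_\G\geq f^*K_M$.
\end{lem}
\begin{proof}
Let $\rho:V\to X_{f^\sharp M}$ be the Galois closure of $f_M$. We work over the complement of finitely many points of $X_M$. The differential of $f_M$ maps $\rho^*\G$ injectively into $T_{X_M}|_V$. At the generic point this defines a line.

Suppose that an element $\sigma$ of the Galois group moves this line. Then
$$\rho^*\G\oplus\sigma^*\rho^*\G\longrightarrow T_{X_M}|_V$$
has nonzero determinant. So $\rho^*K_\G+\sigma^*\rho^*K_\G-K_M|_V$ is linearly equivalent to an effective divisor. Pushing forward to $X_M$ gives $2f_{M*}K_\G\geq sK_M$. Since $f_{M*}=s(f^*)^{-1}$ on $N(X)$, we get $2K_\G\geq f^*K_M$. As $K_M\geq0$, this implies the first inequality too.

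Suppose instead that the line is Galois invariant. Then it is spanned by a derivation of $M$, which is $p$-closed because its extension to $f^\sharp M$ is. Let $M''\subset M$ be its kernel, and $\G''$ the corresponding foliation on $X_M$. Then $M'=f^\sharp M''$, so $[M']\in f^\sharp\T$. The nonzero map $\G\to f_M^*\G''$ and \eqref{ekedahl} give
$$(p-1)K_\G\geq f^*(K_{M''}-K_M)\geq-f^*K_M.\qedhere$$
\end{proof}

\subsection{Degrees of canonical divisors}
For $n\geq0$, let $H_n$ be the positive multiple of $(f^*)^{-n}H$ with $H_n^2=1$. For $\alpha\in N(X)$ put
$$\deg_{M,n}\alpha=\sqrt{d(M)}\;\alpha\cdot H_n .$$
This is the degree of $\alpha$ on $X_M$ with respect to the multiple of $H_n$ which has self-intersection one on $X_M$. From the definitions and \eqref{ram},
\begin{equation}\label{scale}
\deg_{M^p,n}(p\alpha)=\deg_{M,n}\alpha,\qquad
\deg_{f^\sharp M,n}(f^*\alpha)=\sqrt s\,\deg_{M,n+1}\alpha .
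\end{equation}
There is a constant $C_0$, independent of $M$ and $n$, such that for all $\alpha,\beta\geq0$
\begin{equation}\label{uniform}
\begin{split}
|(\alpha\cdot\beta)_M|&\leq C_0\deg_{M,n}\alpha\,\deg_{M,n}\beta,\\
\deg_{M,n}\alpha&\leq C_0\deg_{M,n+1}\alpha .
\end{split}
\end{equation}
Indeed, $d(M)$ cancels from both inequalities. For $n=0$ they follow from the compactness in Sec. \ref{divisors}, and the general case follows by applying $(f^*)^n$.

For a vertex $v=[M]$ put $c_n(v)=\deg_{M,n}K_M$. By \eqref{scale} this is well defined. It is non-negative, and it vanishes exactly when $K_M\equiv0$.

\begin{prop}\label{sequence}
There exist an integer $m$ and vertices $v_0,v_1,\dots$ such that, for every $n$, both $v_{n+1}$ and $f^\sharp v_{n+1}$ are at distance at most $m$ from $v_n$, and
$$c_n(v_n)\leq4s^{-n/2}c_0(v_0).$$
\end{prop}
\begin{proof}
By \eqref{ram} and \eqref{scale}, $c_n(f^\sharp v)\geq\sqrt s\,c_{n+1}(v)$ for every $v$. So it suffices to find a sequence with bounded steps and $f^\sharp v_{n+1}=v_n$. Such a sequence exists if $f^\sharp$ fixes a vertex or interchanges two vertices. It also exists in case (a) of Lemma \ref{ray}, with $v_n=w_{-nm}$.

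In case (b) we show that the constant sequence $v_n=w_0$ works. Lift the path to a reduced chain $(M_i)$. Fix $n\geq1$, and write $(f^n)^\sharp M_0=M_{nm}^r$ with $r\in p^\Z$. Since $f^\sharp$ is injective, the vertex $w_{nm-1}=(f^\sharp)^{n-1}w_{m-1}$ does not lie in $(f^n)^\sharp\T$. Apply Lemma \ref{descent} to $f^n$ and to the foliation $\G$ given by $M_{nm-1}^{pr}\subset M_{nm}^r$. Together with \eqref{ekedahl} and Lemma \ref{convex}, this yields
\begin{align*}
(f^n)^*K_0\leq2K_\G&\equiv\frac{2r}{p-1}(pK_{nm-1}-K_{nm})\\
&\leq\frac{2r}{p-1}(pK_0-K_1)\leq4rK_0 .
\end{align*}
Taking degrees on $X_{M_{nm}^r}$ and using \eqref{scale}, we obtain
$$s^{n/2}c_n(w_0)\leq4\deg_{M_{nm},0}K_0\leq4c_0(w_0).\qedhere$$
\end{proof}

\section{Models with numerically trivial canonical divisors}\label{sec-trivial}

Let $Z$ be a normal projective non-uniruled surface with $K_Z\equiv0$, and let $V$ be its minimal resolution. Then $K_V+\Delta\equiv0$ for an effective exceptional $\Q$-divisor $\Delta$. As $\kappa(V)\geq0$, we have $\Delta=0$. So $Z$ has only rational double points, and $K_V\equiv0$.

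In this section $M$ is a model with $K_M\equiv0$, and $G$ is the \'etale fundamental group of the smooth locus of $X_M$. By purity, $G$ classifies the quasi-\'etale covers of $X_M$. By the topological invariance of the \'etale site, it also classifies those of $X$ and of every other model.

\begin{prop}\label{abelian}
(1) If $s>1$, then $G$ is infinite.

(2) If $G$ is infinite, then $f$ lifts along a finite surjective morphism $W\to X$, where $W$ is an abelian surface.
\end{prop}
\begin{proof}
(1) We first show that $K_{f^\sharp M}\equiv0$. Join $[M]$ to $[f^\sharp M]$ by a reduced chain $M=M_0\supset\cdots\supset M_m$; we may assume $m>0$. The first inequality of Lemma \ref{descent} gives
$$pK_{m-1}-K_m\equiv(p-1)K_{\G_m}\geq0.$$
By Lemma \ref{convex}, $pK_i-K_{i+1}\geq0$ for all $i<m$. Hence $0\leq K_m\leq p^mK_0\equiv0$, as claimed.

Now \eqref{ram} shows that $R_M=0$. The same applies to $f^n$. So $X_M$ has connected quasi-\'etale covers of degree $s^n$ for all $n$.

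(2) We pass to a cover on which quasi-\'etale and \'etale covers agree, as in \cite{NZ10} and \cite{GKP16}. The local fundamental groups at the finitely many singular points of $X_M$ are finite. So some open normal subgroup $G'\subset G$ meets all their images trivially. Let $Z\to X_M$ be the corresponding cover. Then every quasi-\'etale cover of $Z$ is \'etale, so $\pi_1(Z)=G'$ is infinite. By Theorem \ref{surfaces} (2), the minimal resolution of $Z$ is an \'etale quotient of an abelian surface. It contains no rational curves, so it equals $Z$. Thus $X_M$ has a quasi-\'etale cover, of degree $n$ say, which is an abelian surface. In particular $G$ is topologically finitely generated.

Let $X'\to X$ be the compositum of the finitely many quasi-\'etale covers of $X$ of degree at most $n$. The corresponding cover $A$ of $X_M$ is an abelian surface. The normalized pullback by $f$ of a quasi-\'etale cover of degree at most $n$ is a union of such covers. So $f$ lifts to an endomorphism $f'$ of $X'$.

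Let $a:X'\to A'$ be the Albanese morphism. A Frobenius twist of $A$ maps onto $X'$, so $a$ is surjective. Also $X'$ has a finite purely inseparable morphism to a Frobenius twist of $A$, and this factors through $a$. So $a$ is finite and purely inseparable. By the universal property of $a$, the map $f'^*$ preserves $k(A')$, and hence $k(A')^{1/p^r}$. For large $r$ the latter field contains $k(X')$. It is the function field of the required abelian surface $W$.
\end{proof}

\begin{prop}\label{axis}
Assume $p>2$. If there is a reduced chain $(M_i)_{i\in\Z}$ with $K_i\equiv0$ for all $i$, then $G$ is infinite.
\end{prop}
\begin{proof}
Suppose that $G$ is finite. Passing to the universal quasi-\'etale covers, we may assume that $G$ is trivial. Then the minimal resolution of each $X_i$ is a K3 surface, so $K_i\sim0$. By \eqref{ekedahl}, the classes $K_{\F_i}$ and $K_{\G_i}$ are killed by $p-1$. Hence they are trivial, as $X_i$ has no nontrivial cyclic quasi-\'etale cover. By Lemma \ref{convex}, $T_i=0$. Therefore $T_{X_i}$ is free, with a basis $\delta_i\in H^0(\F_i)$, $\epsilon_i\in H^0(\G_i)$.

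A K3 surface has $c_2=24$, so $X_0$ has a singular point. Let $R_i$ be the local ring of $X_i$ at the corresponding point. Call a derivation of a local ring \emph{nonvanishing} if one of its values is a unit. We use two facts.

(i) If $\delta_i z$ is a unit, then $R_i$ is free over $R_{i+1}$ with basis $1,z,\dots,z^{p-1}$ (\cite[Theorem 27.3]{Mat86}, applied to $\delta_i/\delta_iz$). Likewise, if $\epsilon_i$ is nonvanishing, then $R_i$ is free over $R_{i-1}^p$.

(ii) At least one of $\delta_i,\epsilon_i$ is nonvanishing, and both are if $R_i$ is regular. Only the singular case needs proof, and we follow \cite{Lip65}. The ring $R=R_i$ is a hypersurface double point. Let $J$ be its Jacobian ideal. The two derivations give an exact sequence
$$0\to R^2\to R^3\to R\to R/J\to0.$$
If both took all their values in the maximal ideal $\m$, the Hilbert--Burch theorem would give $J\subset\m^2$. This is false for a double point when $p>2$.

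After replacing the chain by $(M_{-i}^{p^i})$ if necessary, we may assume that $\delta_0$ is nonvanishing. Suppose that $R_i$ is singular and $\delta_i$ is nonvanishing. If $\epsilon_{i+1}$ were nonvanishing, then $R_i$ would be free over $R_i^p$ by (i), hence regular by \cite{Kun69}. So by (ii), $R_{i+1}$ is singular and $\delta_{i+1}$ is nonvanishing. By induction this holds for all $i\geq0$.

Write $R_i=R_{i+1}[z]/(z^p-w)$. We have $\epsilon_{i+1}w=0$. If $\delta_{i+1}w$ were not a unit, then $dw$ would vanish along a curve, and $R_i$ would not be normal. So $\delta_{i+1}w$ is a unit, and
$$\Omega_{R_{i+1}}=R_{i+1}\,dw\oplus\Omega',\qquad
\Omega_{R_i}=R_i\,dz\oplus(\Omega'\otimes R_i)$$
for some module $\Omega'$. Let $\tau_i$ be the length of $\mathrm{Ext}^1(\Omega_{R_i},R_i)$. Flat base change gives $\tau_i=p\tau_{i+1}$. But $\tau_0$ is a positive integer, the Tjurina number of $R_0$, and it cannot be divisible by all powers of $p$.
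\end{proof}

\section{Elliptic pencils}\label{sec-elliptic}

A \emph{pencil} is a subfield $\B\subset L$ of transcendence degree one over $k$ which is algebraically closed in $L$. For each model $M$, it defines a fibration on a suitable resolution $\mu:V\to X_M$. It is \emph{elliptic} if the normalized geometric generic fiber has genus one; this does not depend on $M$. We write $f^\sharp\B$ for the algebraic closure of $f^*\B$ in $L$.

\subsection{Pencils of small degree}
For a divisor $\Phi$ on $V$ put $\deg_{M,n}\Phi=\deg_{M,n}\mu_*\Phi$. The Hodge index theorem gives
\begin{equation}\label{hodge}
\Phi^2\leq(\deg_{M,n}\Phi)^2 .
\end{equation}
We say that $\B$ is \emph{$(n,\varepsilon)$-small at $[M]$} if, on some such $V$, a positive multiple of the class of a fiber is represented by an integral divisor $\Phi$ with $\deg_{M,n}\Phi\leq\varepsilon$.

\begin{lem}\label{move}
(1) At most one pencil is $(n,\frac12)$-small at a given vertex.

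(2) If $\B$ is $(n,\varepsilon)$-small at $v$, then it is $(n,\sqrt p\,\varepsilon)$-small at every adjacent vertex.

(3) If $\B$ is $(n+1,\varepsilon)$-small at $v$, then it is $(n,C_0\varepsilon)$-small at $v$, and $f^\sharp\B$ is $(n,\sqrt s\,\varepsilon)$-small at $f^\sharp v$.
\end{lem}
\begin{proof}
For two distinct pencils, the divisors $\Phi,\Phi'$ satisfy $\Phi\cdot\Phi'\geq1$ on a common resolution. So $(\Phi+\Phi')^2\geq2$, and \eqref{hodge} proves (1). For (2), represent the adjacent vertex by a model containing $M$ with index $p$, and pull back $\Phi$. The first part of (3) is \eqref{uniform}. For the second, pull back $\Phi$ along $f_M$ and use \eqref{scale}.
\end{proof}

\begin{prop}\label{small}
There exists $\varepsilon_0>0$, independent of $n$ and $v$, with the following property. If $0<c_n(v)<\varepsilon_0$, then some elliptic pencil is $(n,36c_n(v))$-small at $v$.
\end{prop}
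\begin{proof}
Write $v=[M]$, $c=c_n(v)$ and $\deg=\deg_{M,n}$. We assume $36c<1$ and $C_0c^2<1$; one more bound on $c$ is imposed below. Let $\mu:V\to X_M$ be the minimal resolution, and $\sigma:V\to S$ the contraction to the minimal model. Then $0\leq\deg\sigma^*K_S\leq\deg K_V=c$, so $K_S^2=0$ by \eqref{hodge}. If $K_S\not\equiv0$, we take $\Phi=\sigma^*K_S$ and apply Theorem \ref{surfaces} (1).

Now assume $K_S\equiv0$. Factor $\sigma$ into blow-ups of points, and let $E_1,\dots,E_t$ be the total transforms on $V$ of their exceptional curves. Then $K_V\equiv\sum E_j$, and $t\geq1$ because $c>0$. Put $D=\sum\mu_*E_j$, so that $\deg D=c$. Since $\mu$ is minimal,
$$\mu^*D=\sum E_j+\Delta$$
for an effective $\mu$-exceptional $\Q$-divisor $\Delta$. With $\Delta_S=\sigma_*\Delta$ we can also write
$$\mu^*D=\sigma^*\Delta_S+\sum m_jE_j,\qquad m_j=-(D\cdot\mu_*E_j)_M .$$
By \eqref{uniform}, $|m_j|\leq C_0c^2<1$. It follows that
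\begin{equation}\label{delta}
\deg\sigma^*\Delta_S\leq2c,\qquad
\Delta_S^2=(D\cdot D)_M+\sum m_j^2\geq-C_0c^2 .
\end{equation}

Let $\Gamma$ be the reduced support of $\Delta_S$, and let $x\in S$ be the center of the first blow-up. Comparing the coefficients of its exceptional curve in the two expressions for $\mu^*D$ gives $\mathrm{mult}_x\Delta_S+m_1\geq1$. So $x\in\Gamma$.

Consider any component of $\Gamma$ through a point over which $\sigma$ is not an isomorphism. Let $\Theta\subset V$ be its strict transform, and $b$ its coefficient in $\Delta$. Then $K_V\cdot\Theta\geq1$, and adjunction gives
$$0=(K_V+\Delta)\cdot\Theta\geq K_V\cdot\Theta+b\,\Theta^2\geq K_V\cdot\Theta-b(K_V\cdot\Theta+2).$$
Hence $b\geq\frac13$. The strict transforms of all components of $\Gamma$ are $\mu$-exceptional. So $\mu_*\sigma^*\Gamma\leq3\mu_*\sigma^*\Delta_S$, and $\deg\sigma^*\Gamma\leq6c$.

If the components of $\Gamma$ span a negative definite lattice, then they form a union of ADE configurations of $(-2)$-curves, of total rank at most $21$. There are finitely many such lattices, and $\Delta_S$ has a coefficient at least $\frac13$. So $\Delta_S^2$ is bounded above by a negative absolute constant. For small $\varepsilon_0$ this contradicts \eqref{delta}.

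Therefore $\Gamma$ contains a curve of non-negative self-intersection, or two $(-2)$-curves with intersection number at least two, or an extended Dynkin configuration of $(-2)$-curves. In each case there is a nonzero nef effective divisor $\Phi$ with $6\Gamma-\Phi$ effective. Then $\deg\sigma^*\Phi\leq36c<1$, so $\Phi^2=0$ by \eqref{hodge}. We conclude by Theorem \ref{surfaces} (3).
\end{proof}

\subsection{Invariant pencils}

\begin{prop}\label{elliptic}
If $s>1$ and $f^*\B\subset\B$ for an elliptic pencil $\B$, then the conclusion of Theorem \ref{main} holds.
\end{prop}
\begin{proof}
Put $B=\B\cap k(X)$, so that $\B$ is the perfect closure of $B$. The field $k(X)\B$ is the function field of a smooth curve $Y$ of genus one over $\B$. Let $J$ be its Jacobian. Extend $f^*|_\B$ to an automorphism $\phi$ of an algebraic closure $\bar B$. Then $f^n$ induces a finite $\B$-morphism $F_n:Y\to Y^{\phi^n}$, where the target is the base change of $Y$ by $\phi^n$. If $s'$ is the separable degree of $F_1$, then
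$$s=s'\,[\B:\phi\B].$$

\emph{Step 1: The invariant $j=j(J)$ lies in $k$.}
Suppose not, and choose a real valuation $b$ of $\bar B/k$ with $b(j)<0$. Choose a finite extension $B_0/B$ over which $Y$ is defined, such that $k(X)\subset B_0(Y)$ and $Y$ is a Tate curve $\mathbb G_m/t^\Z$ over the completion of $B_0$ at $b$. Each real valuation $w$ of $\bar B(Y)$ extending $b$ defines a point of the analytic Tate curve (\cite{Ber90}). The valuation of the coordinate of $\mathbb G_m$ at this point is an element
$$\mathrm{trop}(w)\in\mathbb R/b(t)\Z .$$
It depends only on $w|_{B_0(Y)}$. Translation by $e\in J(\bar B)$ shifts it by the valuation of the coordinate of $e$.

Let $\mathcal V$ be the set of those $w$ whose restriction to $k(X)$ is given by a prime divisor of $X$. The prime divisors which occur are the zeros on $X$ of a function in $B$ whose only zero is $b$. So $\mathrm{trop}(\mathcal V)$ is finite and non-empty. Let $a$ be its cardinality.

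Let $Q_n\subset J(\bar B)$ be the group of translations preserving $F_n$. It has order $(s')^n$ and fixes $(f^n)^*k(X)$. Since $f^n$ is a finite morphism, $Q_n$ preserves $\mathcal V$. Hence its image in $\mathbb R/b(t)\Z$ has order at most $a$. The kernel consists of roots of unity. So $a!\,Q_n$ is a cyclic Galois-stable subgroup, of order $N_n$ prime to $p$, with $N_n\geq(s')^n/(a!)^2$.

This gives a non-constant $\B$-point of the modular curve $X_0(N_n)$. That curve is irreducible over $k$, and separable of degree at least $N_n$ over the $j$-line (\cite{Igu59}). Since $\B$ has finite separable degree over $k(j)$, the $N_n$ are bounded. Thus $s'=1$.

Now $F_1$ is purely inseparable, so $\phi(j)=j^{p^r}$ for some $r\geq0$. Then $\phi$ maps the perfect closure of $k(j)$ onto itself. Comparing degrees over this field gives $\phi\B=\B$. So $s=1$, a contradiction.

\medskip

\emph{Step 2: There is a finite extension $\B'/\B$, with $\phi\B'\subset\B'$, over which $Y$ is isomorphic to a constant elliptic curve $E$.}
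Take an odd prime $\ell$ not dividing $p\deg F_1$, and put $\B_1=\B(J[\ell])$. Since $F_1$ identifies $J[\ell]$ with $J^\phi[\ell]$, we have $\phi\B_1\subset\B_1$. Let $E/k$ be an elliptic curve with invariant $j$. As $\mathrm{Aut}(E,0)$ acts faithfully on $E[\ell]$, both $J$ and $J^\phi$ are isomorphic to $E$ over $\B_1$.

Choose $d>0$ such that $Y$ has a divisor of degree $d$, and put
\begin{align*}
\Sigma&=\{P\in Y(\bar B)\mid[dP]\in\mathrm{Pic}^d_Y(\B_1)\},\\
\Lambda&=\{e\in E(\bar B)\mid de\in E(\B_1)\}.
\end{align*}
Then $\Sigma$ is a torsor under $\Lambda$. The group $E(k)$ is divisible, and $E(\B_1)/E(k)$ is torsion free of finite rank. So $E(\B_1)/dE(\B_1)$ is finite, and hence so is $\Lambda/E(\B_1)$. Therefore $\B'=\B_1(\Sigma)$ is finite over $\B_1$, and all points of $\Lambda$ are $\B'$-rational.

For $P\in\Sigma$, the classes $[d\,\phi(P)]$ and $[d\,F_1(P)]$ on $Y^\phi$ are both $\B_1$-rational. So $\phi(P)-F_1(P)\in\Lambda$, and $\phi(P)$ is $\B'$-rational. This proves $\phi\B'\subset\B'$.

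\medskip

\emph{Step 3: Construction of $W$.}
Let $B'$ be the separable closure of $B$ in $\B'$, and let $C$ be the smooth projective curve with function field $(B')^{1/p^r}$. This field is stable under $\phi$, which thus defines an endomorphism $\psi$ of $C$. Over $\B'$ we have $F_1(e)=g(e)+u$, where $g$ is an isogeny of $E$ over $k$ and $u\in E(\B')$. For large $r$ we have $u\in E(k(C))$ and $k(X)\subset k(C\times E)$. We obtain an endomorphism $h(c,e)=(\psi(c),g(e)+u(c))$ of $W=C\times E$, and a dominant rational map $\pi:W\dashrightarrow X$ with $\pi\circ h=f\circ\pi$.

Since $X$ is not uniruled, $C$ is not rational. If $C$ has genus one, then $W$ is an abelian surface. Otherwise $\psi$ is bijective, by the Hurwitz formula. In both cases all fibers of $h$ have the same number of points. This number is the separable degree of $h$, which equals $s$.

Let $I$ be the finite set of indeterminacy points of $\pi$. If $\pi$ is defined at $w$, then so is $\pi\circ h=f\circ\pi$. Since $h$ is flat, $\pi$ is then defined at $h(w)$. So $h^{-1}(I)\subset I$, and $s|I|\leq|I|$. Thus $\pi$ is a morphism. Finally, every irreducible curve on $W$ either is a fiber over $C$ or moves under translation by $E$. So no curve has negative self-intersection, and $\pi$ is finite.
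\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec-proof}

\subsection{The case $s>1$}
If some model has $K_M\equiv0$, then Theorem \ref{main} follows from Proposition \ref{abelian}.

Otherwise, take the vertices $v_n$ of Proposition \ref{sequence}. The numbers $c_n(v_n)$ are positive and tend to zero. For large $n$, Proposition \ref{small} gives an elliptic pencil $\B$ which is $(n+1,36c_{n+1}(v_{n+1}))$-small at $v_{n+1}$. Both $v_{n+1}$ and $f^\sharp v_{n+1}$ are at distance at most $m$ from $v_n$. So by Lemma \ref{move} (2) and (3), both $\B$ and $f^\sharp\B$ are $(n,\frac12)$-small at $v_n$ when $n$ is large enough. By Lemma \ref{move} (1) they coincide. Hence $f^*\B\subset\B$, and Proposition \ref{elliptic} proves Theorem \ref{main}. \qed

\subsection{The case $s=1$}
Let $f^*H\equiv qH$. Then $\deg f=q^2$, so $q$ is a power of $p$. The map $f^*$ is an automorphism of $L$, so $f^\sharp$ is an automorphism of $\T$. It preserves the parity of $\log_pd(M)$, by \eqref{ram}. Adjacent vertices have opposite parities, so it cannot interchange two of them.

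Suppose that $f^\sharp$ fixes a vertex $[M]$, and choose $M\supset k(X)$. By \eqref{ram} we have $f^*M=M^q$. So $f$ lifts to a $q$-polarized endomorphism of $W=X_M$, and Lemma \ref{lang} gives case (2) of Theorem \ref{main2}.

Otherwise we are in case (a) of Lemma \ref{ray}. Lift the path $(w_i)_{i\in\Z}$ to a reduced chain, and put $a_i=c_0(w_i)\geq0$. All the $H_n$ are equal, and all the $f_M$ are isomorphisms. So $a_{i+m}=a_i$, by \eqref{ram} and \eqref{scale}. Since $d(M_{i+1})=d(M_i)/p$, Lemma \ref{convex} gives
$$\sqrt p\,(a_{i-1}+a_{i+1})\geq(p+1)\,a_i .$$
Take $i$ such that $a_i$ is maximal. As $p+1>2\sqrt p$, we get $a_i=0$. Hence all the $K_i$ are numerically trivial. Propositions \ref{axis} and \ref{abelian} (2) now give case (1) of Theorem \ref{main2}. \qed

\subsection{Proof of Corollary \ref{polarized}}
Only case (2) of Theorem \ref{main} needs further argument. There $h$ is $q$-polarized by $\pi^*H$, so $\deg h=q^2$. Let $F$ be a fiber of $C\times E\to C$. Then $h^*F\equiv(\deg\psi)F$, and intersecting with $h^*\pi^*H$ gives $\deg\psi=q$. As $\psi$ is purely inseparable, $\psi^*k(C)=k(C)^q$. We conclude by Lemma \ref{lang}. \qed

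\end{document}
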